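\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\conv}{conv}
\newcommand{\fP}{f_{\mathrm P}}
\newcommand{\fM}{f_{\mathrm M}}
\newcommand{\fT}{f_{\mathrm T}}
\newcommand{\eps}{\varepsilon}

\title{Smallest Convex Meshes of Point Sets in General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the minimum convex partition problem is NP-hard for
planar point sets with no three points on a line. The result holds both
with and without Steiner points, and even if an additive error of
$n^{1-\eps}$ cells is allowed on a set of $n$ points. Hardness was
previously known only for sets with many collinear points. For
partitions without Steiner points, we also show that a
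$(1+\eps)$-approximation can be computed in quasi-polynomial time.
\end{abstract}

\section{Introduction}

A function known only at scattered locations, such as the elevation of
a terrain, is usually handled by cutting the convex hull of the
locations into cells and interpolating on each cell. Convex cells make
interpolation and point location simple, and the cost of later
computations grows with the number of cells. Triangles are always
available, but all triangulations of a given set have the same size. A
smaller mesh must therefore use cells with more sides, and perhaps
additional vertices, or \emph{Steiner points}. The basic algorithmic
question is whether a smallest convex mesh can be found efficiently.

The question has three natural versions. Let $S$ be a set of $n$ points
in \emph{general position}, meaning that no three are collinear. A
\emph{tile} is a closed convex polygon of positive area with no point of
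$S$ in its interior. A \emph{convex tiling} of $S$ is a finite set of
tiles with disjoint interiors whose union is $\conv(S)$. It is a
\emph{strictly convex mesh} if the tiles are the bounded faces of a
plane graph that has every point of $S$ as a vertex, and all angles of
these faces are less than $180^\circ$. It is a \emph{convex partition}
if, moreover, the graph has no Steiner points. We write
\[
  \fT(S)\le \fM(S)\le \fP(S)
\]
for the least number of cells in a tiling, a mesh and a partition.

Bremner, Hurtado, Ramaswami and Sacrist\'an~\cite{bhrs} studied strictly
convex meshes whose cells are quadrilaterals, apart from at most one
triangle. They showed that $3\lfloor n/2\rfloor$ Steiner points suffice
and that linearly many can be necessary, and they drew attention to how
little was known about the complexity of convex meshing. Their bounds
for general position were improved in~\cite{hu}. For cells with any
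number of sides, computing $\fP$ is known as the \emph{minimum convex
partition problem}. Fevens, Meijer and Rappaport~\cite{fmr} solved it in
polynomial time for sets with a bounded number of convex layers, and it
is fixed-parameter tractable in the number of interior
points~\cite{spillner}. Knauer and Spillner~\cite{ks} gave a
$30/11$-approximation. Dumitrescu, Har-Peled and T\'oth~\cite{dht} gave
a $3$-approximation for $\fT$. All of these algorithms assume general
position.

The minimum convex partition problem was the subject of the 2020 CG:SHOP
challenge~\cite{challenge}. Grelier~\cite{grelier} proved that the
partition and tiling problems are NP-hard when collinear points are
allowed, and left the case of general position open. His reduction
forces edges by placing many points along a segment, where they can have
degree two and cost nothing. This mechanism does not survive
perturbation: in general position every interior vertex of a convex
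partition has degree at least three. To our knowledge the complexity in
general position has remained open, with or without Steiner points.

In this paper, we settle all three versions. In Section~\ref{sec:lower}
we prove that $\fP$, $\fM$ and $\fT$ are NP-hard to compute for sets in
general position, even with additive error $n^{1-\eps}$. Our reduction
uses tiny flat convex chains. Each chain needs many cells on its outer
side, and the best use of these cells is to share them between two
chains that face each other. A nearly optimal mesh thus encodes a
noncrossing matching of the chains. A facing pair is the familiar double
chain (see, e.g.,~\cite{gnt}), and hardness results for noncrossing
subgraphs go back to~\cite{kln}; we prove the version that we need. In
Section~\ref{sec:upper} we give a quasi-polynomial approximation scheme
for $\fP$, by a reduction to the polygon packing algorithm
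of~\cite{ahw}. The closest earlier result is the scheme of~\cite{bbv}
for convex decompositions of polygons with holes.

\section{Lower bound}\label{sec:lower}

We first describe the point sets and state the main theorem. Its three
ingredients are proved in Sections~\ref{sec:layouts}--\ref{sec:count}.
Two segments \emph{cross} if they meet in a single point that is
interior to both.

\paragraph{Small parameters:}
Several steps replace integer points by points whose coordinates are
polynomials of degree at most two in a small parameter $\delta>0$. The
properties we use are determined by the signs of orientation
determinants, inner products and coordinate differences. Up to a constant
factor, each of these is an integer polynomial in $\delta$ of bounded
degree. If its coefficients are at most $C$ in absolute value, its sign
is constant for $0<\delta\le 1/(2C)$. So a property that holds for all
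small $\delta$ holds when $1/\delta$ is a suitable polynomially bounded
integer, and scaling by $\delta^{-2}$ restores integrality. We do this a
bounded number of times, so all coordinates stay polynomially bounded.

\paragraph{Description of the point sets:}
A \emph{layout} consists of \emph{sites} $c_1,\dots,c_m$, a nonzero
vector $u_i$ for each site, and three \emph{corners}
$c_{m+1},c_{m+2},c_{m+3}$, all with integer coordinates. Let $t_i$ be
$u_i$ rotated clockwise by $90^\circ$. We require that
\begin{itemize}
\item the sites lie in the interior of the triangle of corners;
\item no three of the $m+3$ points are collinear;
\item $(c_j-c_i)\cdot u_i\ne0$ and $(c_j-c_i)\cdot t_i\ne0$ whenever
  $i\le m$ and $j\ne i$.
\end{itemize}
We say that $j$ is \emph{in front of} $i$ if $(c_j-c_i)\cdot u_i>0$, and
\emph{behind} $i$ otherwise. The \emph{facing graph} joins two sites by a
segment when each is in front of the other. The layout is
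\emph{matchable} if the facing graph has a perfect matching with pairwise
disjoint edges. It is \emph{deficient} if, in every spanning subgraph of
the facing graph without crossing edges, some set $A$ of sites has fewer
than $|A|$ neighbors.

Given a layout and a positive multiple $N$ of $4$, replace each site by
the \emph{chain} of points
\[
  p_{i,k}=c_i+\delta k\,t_i-\delta^2k^2u_i,\qquad k=1,\dots,N,
\]
with $\delta$ small. This is a flat parabolic arc that bulges toward
$u_i$. Let $S$ consist of the chains and the corners, so that $n=mN+3$.
We call each chain, and each single corner, a \emph{group}. Three points
from different groups are oriented like the corresponding points $c_j$.
A line through two points of chain $i$ tends to the line through $c_i$
with direction $t_i$ as $\delta\to0$, so it misses the other groups.
Hence $S$ is in general position.

\begin{theorem}\label{thm:main}
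Fix $\eps>0$, and let $f$ be any of $\fP$, $\fM$ and $\fT$. Given a set
$S$ of $n$ points in general position and an integer $K$, it is NP-hard
to distinguish $f(S)\le K$ from $f(S)\ge K+n^{1-\eps}$. This holds even
if $\conv(S)$ is a triangle and the coordinates are integers bounded by a
polynomial in $n$. In particular, deciding whether a set in general
position has a convex partition with at most $K$ cells is strongly
NP-complete.
\end{theorem}

\begin{proof}
We reduce from planar monotone 3-SAT. Theorem~\ref{thm:layout} below
turns a formula into a layout that is matchable if the formula is
satisfiable, and deficient otherwise. Put $B=(m+3)^3$, and construct $S$
with $N\ge120(B+5m)$. Let $K=mN/2+5m$ for $\fP$ and $\fM$, and let
$K=mN/4+5m$ for $\fT$.

If the layout is matchable, then $f(S)\le K$ by Theorem~\ref{thm:yes}. If
it is deficient, then Theorem~\ref{thm:no} and $n\le 2mN$ give
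\begin{equation}\label{eq:gap}
  f(S)\ \ge\ K+\frac N{60}-B-5m\ \ge\ K+\frac N{120}\ \ge\ K+\frac n{240m}.
\end{equation}
Take the least admissible $N\ge(240m)^{1/\eps}$. The reduction is then
polynomial, and the last term is at least $n^{1-\eps}$. Finally, a convex
partition is a plane graph on $S$ and can be checked in polynomial time.
\end{proof}

Longer chains give a stronger bound under the Exponential Time Hypothesis
(ETH), which implies that 3-SAT with $s$ clauses cannot be solved in time
$2^{o(s)}$~\cite{ipz}.

\begin{corollary}\label{cor:eth}
There is a constant $C$ such that, assuming ETH, none of $\fP$, $\fM$ and
$\fT$ can be approximated within a factor $1+1/\log^Cn$ in polynomial
time for sets in general position.
\end{corollary}

\begin{proof}
A 3-SAT formula with $s$ clauses yields a layout with $m\le s^a$ sites,
for some constant $a$. For large $s$ we may take
$N=2^{\lceil\sqrt s\rceil}$. Then $n=2^{O(\sqrt s)}$, $K\le n$ and
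$m\le(\log_2n)^{2a}$. By~\eqref{eq:gap}, an algorithm as in the statement
with $C=2a+1$ would decide the formula in time $2^{O(\sqrt s)}$.
\end{proof}

\subsection{From formulas to layouts}\label{sec:layouts}

De Berg and Khosravi~\cite{bk} proved that \emph{planar monotone 3-SAT}
is NP-complete. An instance is a formula whose clauses have at most three
literals, either all positive or all negative, together with a drawing
that we may take in the following form. The variables are disjoint
segments of the $y$-axis. Each clause is a \emph{comb}: a vertical spine
with one horizontal leg for each literal, ending in the interior of the
segment of its variable. Positive clauses lie to the right of the axis,
negative clauses lie to the left, and different combs are disjoint. We
assume that all coordinates are polynomially bounded multiples of $10$.

To \emph{shake} a list of points $z_1,z_2,\dots$ is to replace $z_k$ by
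$z_k+\delta(k^2,k)$ for a small $\delta$. In the orientation determinant
of any three of the new points, the coefficient of $\delta^2$ is a
nonzero Vandermonde determinant. Thus shaking puts the points in general
position, at distinct heights. It preserves strict inequalities between
coordinates, crossings of segments, and disjointness of segments.

\begin{theorem}\label{thm:layout}
From an instance of planar monotone 3-SAT one can compute, in polynomial
time, a layout with polynomially bounded coordinates that is matchable if
the formula is satisfiable and deficient if it is not.
\end{theorem}

\begin{proof}
The construction has three steps.

\smallskip\noindent\emph{Step 1: routes.}
A \emph{route} is a polygonal path along which $y$ strictly increases.
Each variable and each clause receives a family of routes with a common
first point and a common last point. A variable $\{0\}\times[a,b]$
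receives the two routes
\[
  (0,a),\ (3\sigma,a+1),\ (3\sigma,b-1),\ (0,b),\qquad\sigma=\pm1.
\]
The left route stands for \emph{true} and the right one for \emph{false}.
A clause with spine $\{d\}\times[a,b]$ receives, for each leg at height
$y$, the route
\[
  (d,a-2),\ (d,y-1),\ (\operatorname{sign}d,\,y),\ (d,y+1),\ (d,b+2).
\]
Routes of different variables are disjoint. So are routes of different
clauses, since each stays within distance $2$ of its comb. The route of a
leg meets exactly one variable route, namely the one that makes its
literal false, and it crosses an edge of that route. Hence the formula is
satisfiable if and only if we can select pairwise disjoint routes, one
from each family. Shake the vertices of the routes. Two routes from
different families are still either disjoint or have crossing edges,
exactly as before.

\smallskip\noindent\emph{Step 2: a bipartite graph.}
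Color the first point of each family red and the last point blue. Replace
each intermediate vertex $z$ by a red point at $z$ and a blue point at
$z+(\delta,\delta^2)$, and join the two by a \emph{short edge}. For each
route edge from $z$ up to $z'$, join the red point of $z$ to the blue
point of $z'$ by a \emph{link}. The resulting graph $G$ has equally many
red and blue points, and every edge goes upward from red to blue.

Suppose that disjoint routes have been selected. Their links, together
with the short edges at all other intermediate vertices, form a perfect
matching of $G$. Its edges are pairwise disjoint for small $\delta$. By
general position this is already true in the limit $\delta=0$, except for
two consecutive links at a vertex $z=(x,y)$. These share only the heights
in $[y,y+\delta^2]$. At those heights the incoming link has abscissa
$x+\delta+O(\delta^2)$ and the outgoing link has abscissa
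$x+O(\delta^2)$, so they too are disjoint.

Conversely, consider any perfect matching of $G$. It contains a link at
the first point of each family. When a link covers the blue point of an
intermediate vertex, the red point of that vertex must use the next link.
So the matching contains all links of one route from each family. If it
has no crossing edges, these routes are disjoint and the formula is
satisfiable. Both conclusions remain true after we shake the vertices of
$G$, which we now do.

\smallskip\noindent\emph{Step 3: walls.}
For each red point $r$ and blue point $b$ that are not adjacent in $G$,
choose a point $w$ in the interior of the segment $rb$. We require that
$w$ lie on no edge of $G$, and that its height differ from those of all
vertices of $G$ and all previously chosen points. Let $D$ be the total
number of vertices, edges and red--blue pairs of $G$. At most $D$
positions on $rb$ are forbidden, so one of the points that divide $rb$
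into $D+2$ equal parts will do. The \emph{wall} at $w$ is the segment
with endpoints $w\pm(\delta,0)$. It crosses $rb$, and it is disjoint from
all edges of $G$ and all other walls.

The sites are the vertices of $G$ and the endpoints of the walls. After
scaling they are $m$ integer points in $[-X,X]^2$, where we take
$X\ge m+3$. Put
\[
u_i=\begin{cases}
(0,1)&\text{for a red site,}\\
(0,-1)&\text{for a blue site,}\\
(1,3X)&\text{for the left end of a wall,}\\
(-1,3X)&\text{for the right end of a wall.}
\end{cases}
\]
The sites in front of a blue site are those below it, and the sites in
front of a red site are those above it. The sites in front of a wall end
are those above it and the other end of the wall. None of the inner
products involved is zero. Thus the facing graph contains $G$ and the
walls, and every edge of the facing graph is a wall or has a blue
endpoint.

Add the corners $(\pm10X,-2X)$ and $(0,10X)$, and shake all $m+3$ points,
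keeping the vectors $u_i$. The facing graph is unchanged. For
$v=(v_1,v_2)$, the coefficient of $\delta$ in $(c_j-c_i)\cdot v$ is
$(j-i)((i+j)v_1+v_2)$. This is nonzero for $v=u_i$ and $v=t_i$, because
$0<i+j<3X$. We have therefore obtained a layout.

If the formula is satisfiable, the matching of Step~2 and the walls show
that the layout is matchable. Now suppose that the layout is not
deficient. Then the facing graph has a spanning subgraph $H$ without
crossings in which every set $A$ has at least $|A|$ neighbors. By Hall's
theorem, some permutation $\pi$ of the sites maps each site to a neighbor
in $H$. Red sites have only blue neighbors, so $\pi$ maps the red sites
onto the blue sites. It follows that $\pi$ maps each wall end to the
other end of its wall, and so $H$ contains every wall. Consequently no
edge $r\pi(r)$ with $r$ red crosses a wall, and each such edge belongs to
$G$. These edges form a perfect matching of $G$ without crossings, so the
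formula is satisfiable.
\end{proof}

\subsection{Pairing up chains}\label{sec:pair}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=.85]
\foreach \s in {0,7}{
 \begin{scope}[xshift=\s cm]
 \draw (1,-1.5) rectangle (6,1.5);
 \foreach \x/\y in {1/1.5,2/1.02,3/.78,4/.78,5/1.02,6/1.5}{
   \fill (\x,\y) circle (2.2pt); \fill (\x,-\y) circle (2.2pt);}
 \end{scope}}
\foreach \s in {1,-1}{
 \draw[yscale=\s] (1,1.5)--(2,1.02)--(3,.78)--(4,.78)--(5,1.02)--(6,1.5);
 \draw[yscale=\s] (8,1.5)--(9.5,.78)--(11.5,.78)--(13,1.5);}
\foreach \x/\y in {2/1.02,3/.78,4/.78,5/1.02,9.5/.78,11.5/.78}{
 \draw (\x,\y)--(\x,-\y);}
\foreach \x in {9.5,11.5}{\foreach \y in {.78,-.78}{
 \draw[fill=white] (\x,\y) circle (2.2pt);}}
\end{tikzpicture}
\caption{Two facing chains, not to scale, in a partition (left) and in a
tiling (right). Steiner points are white.}
\label{fig:ladder}
\end{figure}

\begin{theorem}\label{thm:yes}
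If the layout is matchable, then $\fP(S)\le mN/2+5m$ and
$\fT(S)\le mN/4+5m$.
\end{theorem}

\begin{proof}
We cover each chain $i$ by a convex polygonal arc $z_0\dots z_\ell$ from
$p_{i,1}$ to $p_{i,N}$. For the partition we use the chain itself, so
$\ell=N-1$. For the tiling we take $\ell=N/2$, and for $0<k<\ell$ we put
\[
 z_k=c_i+\delta\bigl(2k+\tfrac12\bigr)t_i
        -\delta^2\bigl(4k^2+2k-\tfrac12\bigr)u_i .
\]
This is the intersection of the lines $p_{i,2k-1}p_{i,2k}$ and
$p_{i,2k+1}p_{i,2k+2}$, so each edge of the arc contains two points of
the chain. In either case we call the convex hull of the arc its
\emph{cap}.

Let $z_0\dots z_\ell$ and $z'_0\dots z'_\ell$ be the arcs of two matched
sites (see Figure~\ref{fig:ladder}). The direction of every forward chord
of arc $i$ tends to $t_i$. Since the sites face each other, each of the
two arcs lies strictly to the left of every forward chord of the other.
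Hence the quadrilaterals
\[
  Q=z_0z_\ell z'_0z'_\ell\qquad\text{and}\qquad
  Q_k=z_{k-1}z_kz'_{\ell-k}z'_{\ell-k+1}\quad(1\le k\le\ell)
\]
are strictly convex and counterclockwise. The counterclockwise boundaries
of the two caps and of $Q_1,\dots,Q_\ell$ add up to the boundary of $Q$.
Comparing winding numbers shows that these $\ell+2$ polygons tile $Q$.
All points of the two chains lie on their boundaries.

The quadrilateral $Q$ tends to the matching edge as $\delta\to0$, so the
$m/2$ quadrilaterals $Q$ are disjoint. Extend their sides to a
triangulation of their $2m$ vertices and the three corners. It has $4m+1$
triangles, of which $3m+1$ lie outside the quadrilaterals. Keeping these
triangles gives $\frac m2(\ell+2)+3m+1$ cells in all, which proves both
bounds.
\end{proof}

\subsection{Counting tiles}\label{sec:count}

Fix any convex tiling of $S$. Each point $p$ of chain $i$ is interior to
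$\conv(S)$, so some tile contains an initial segment of the ray from $p$
in direction $u_i$. Choose one such tile, and say that it \emph{owns}
$p$. We will bound the number of points that a tile can own.

Three vectors \emph{surround} the origin if it is interior to their
convex hull. A tile cannot contain three segments that leave a point of
$S$ in such directions, since that point would be interior to the tile.
We call the points of a chain \emph{earlier} or \emph{later} according to
their index $k$.

\begin{lemma}\label{lem:surround}
Let $p$ be a point of chain $i$, and let $q$ be a point of another group
$j$.
\begin{enumerate}
\item[(a)] Let $p^-$ and $p^+$ be points of the chain that are earlier
and later than $p$. Then $p^--p$, $p^+-p$ and $u_i$ surround the origin.
If $j$ is in front of $i$, so do $p^--p$, $p^+-p$ and $q-p$.
\item[(b)] Suppose that $j$ is behind $i$. Let $p'$ be a point of the
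chain that is earlier than $p$ if $(c_j-c_i)\cdot t_i>0$, and later than
$p$ otherwise. Then $p'-p$, $q-p$ and $u_i$ surround the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Use coordinates in the basis $(t_i,u_i)$. In (a), let $k^-<k<k^+$ be the
three indices. Then $p^--p$ and $p^+-p$ are positive multiples of
\[
  v^-=(-1,\ \delta(k^-+k))\qquad\text{and}\qquad
  v^+=(1,\ -\delta(k+k^+)).
\]
We have $\det(v^-,v^+)=\delta(k^+-k^-)>0$. The third vector $v$ has a
positive second coordinate in the limit, so $\det(v^+,v)$ and
$\det(v,v^-)$ are positive as well. This proves (a).

In (b), write $c_j-c_i=(d_1,d_2)$, where $d_1\ne0$ and $d_2<0$. The three
directions tend to $(-\operatorname{sign}d_1,0)$, $(d_1,d_2)$ and
$(0,1)$, which surround the origin.
\end{proof}

\begin{lemma}\label{lem:two}
A tile owns at most two points of each chain. If it owns two points of
chain $i$ and contains a point of another group $j$, then $j$ is in front
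of $i$.
\end{lemma}

\begin{proof}
If it owned three points of a chain, the middle one would be interior to
it by Lemma~\ref{lem:surround}(a). If it owns two and $j$ is behind $i$,
they can be named $p$ and $p'$ so that Lemma~\ref{lem:surround}(b)
applies. Then $p$ is interior to the tile, a contradiction.
\end{proof}

Call a tile \emph{large} if it contains points of at least three groups,
and \emph{small} otherwise. By Lemma~\ref{lem:two}, a small tile owns at
most four points. Without Steiner vertices it owns at most two, as we
show next.

\begin{lemma}\label{lem:one}
Let $T$ be a small tile with all its vertices in $S$, and suppose that
$T$ owns a point of chain $i$. Then $T$ has a vertex in a group in front
of $i$, and it owns no other point of chain $i$.
\end{lemma}

\begin{proof}
Let $p=p_{i,k}$ be an owned point, and put
$\lambda(x)=(x-p)\cdot(u_i+2\delta k\,t_i)$. Then
$\lambda(p_{i,l})=-\delta^2(l-k)^2|u_i|^2\le0$ for all $l$, and $\lambda$
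is negative on the groups behind $i$. On the other hand, $\lambda$ is
positive along the open ray from $p$ in direction $u_i$. So $T$ has a
vertex $q$ in a group $j$ in front of $i$. Since $T$ is small, all its
vertices belong to groups $i$ and $j$.

Suppose that $T$ owns two points $p$ and $p^+$ of the chain, with $p$
earlier, and that $(c_j-c_i)\cdot t_i>0$. The tile has no vertex in the
chain earlier than $p$, by Lemma~\ref{lem:surround}(a) applied with $p^+$
and $q$. Therefore every vertex $x\ne p$ of $T$ satisfies
$(x-p)\cdot t_i>0$. But then $T$ contains no segment that leaves $p$ in
direction $u_i$, a contradiction. If $(c_j-c_i)\cdot t_i<0$, the
symmetric argument applies at the later point.
\end{proof}

\begin{lemma}\label{lem:large}
The large tiles together own at most $B=(m+3)^3$ points.
\end{lemma}

\begin{proof}
A triangle with vertices in three distinct groups $i,j,l$ has the
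centroid of $c_i,c_j,c_l$ in its interior. So at most one tile meets all
three groups. A tile that meets exactly $g\ge3$ groups owns at most
$2g\le6\binom g3$ points. The total is at most $6\binom{m+3}3\le B$.
\end{proof}

Call a small tile \emph{$2$-full} if it owns four points. Call it
\emph{$1$-full} if all its vertices are in $S$ and it owns two points. By
Lemmas~\ref{lem:two} and~\ref{lem:one}, a $\kappa$-full tile owns exactly
$\kappa$ points from each of two chains whose sites face each other.

\begin{lemma}\label{lem:full}
If the layout is deficient and $\kappa\in\{1,2\}$, then the $\kappa$-full
tiles together own at most $(m-1)N$ points.
\end{lemma}

\begin{proof}
Let $H$ be the graph on the sites that joins $i$ and $j$ when some
$\kappa$-full tile owns points of both chains. It is a subgraph of the
facing graph. Suppose that two of its edges cross. Then two different
tiles contain crossing segments, each joining two owned points. The tiles
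are weakly separated by a line. The crossing point lies on this line and
is interior to both segments, so both segments lie in the line, which is
impossible.

Hence $H$ has no crossings, and some set $A$ has at most $|A|-1$
neighbors in $H$. In each $\kappa$-full tile, pair the owned points of one
chain with those of the other. This maps the points of the chains of $A$
that are owned by $\kappa$-full tiles injectively into the chains of the
neighbors of $A$. So at least $N$ points of the chains of $A$ are owned by
other tiles.
\end{proof}

\begin{theorem}\label{thm:no}
If the layout is deficient, then
\[
  \fT(S)\ge\frac{mN}4+\frac N{12}-B
  \qquad\text{and}\qquad
  \fP(S)\ge\fM(S)\ge\frac{mN}2+\frac N{60}-B .
\]
\end{theorem}

\begin{proof}
In a convex tiling, let $x$ be the number of $2$-full tiles and $y$ the
number of other small tiles. Counting owned points gives
$4x+3y+B\ge mN$, and Lemma~\ref{lem:full} gives $4x\le(m-1)N$. Thus
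\[
  3(x+y)\ \ge\ mN-B-x\ \ge\ \frac{3mN}4+\frac N4-B,
\]
which implies the first bound.

Now consider a strictly convex mesh with $F$ cells, of which $s$ have a
Steiner vertex. Let $x$ be the number of $1$-full cells, and let $y$ be
the number of other small cells with no Steiner vertex. This time
$2x+y+4s+B\ge mN$ and $2x\le(m-1)N$, so
\begin{equation}\label{eq:few}
  F\ \ge\ x+y\ \ge\ \frac{mN}2+\frac N2-4s-B .
\end{equation}
Euler's formula gives $F=1+\frac12\sum_v(\deg v-2)$. The corners have
degree at least two. By strict convexity, all other vertices have degree
at least three. A Steiner vertex $v$ lies on at most $\deg v$ cells and
contributes at least $(\deg v)/6$ to $F$. Therefore
\begin{equation}\label{eq:many}
  F\ \ge\ \frac{mN}2+\frac s6 .
\end{equation}
The second bound follows from~\eqref{eq:few} if $s\le N/10$, and
from~\eqref{eq:many} otherwise.
\end{proof}

All the ingredients of Theorem~\ref{thm:main} are now in place.

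\section{Upper bound}\label{sec:upper}

Let $S$ be any set of $n$ points in general position, of which $r$ are
interior to $\conv(S)$. A \emph{tripod} at an interior point $p$ is a set
of three segments from $p$ to other points of $S$ whose directions
surround the origin.

We use two known results. Adamaszek, Har-Peled and Wiese~\cite{ahw} show
that, given weighted simple polygons with $M$ vertices in total, a
pairwise disjoint subfamily of at least $1-\eps$ times the maximum weight
can be found in time $2^{\mathrm{poly}(\log M,1/\eps)}$. Lipton and
Tarjan~\cite{lt} show that every planar graph on $r$ vertices has a set of
at most $\eps r$ vertices whose removal leaves components with at most
$b=O(1/\eps^2)$ vertices each. Running times in this section count
arithmetic operations.

\begin{theorem}\label{thm:qptas}
For every $\eps\in(0,1)$, a convex partition of $S$ with at most
$(1+\eps)\fP(S)$ cells can be computed in time
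$2^{\mathrm{poly}(\log n,1/\eps)}$.
\end{theorem}

The proof rests on the fact that a convex partition is small when its
tripods share many edges.

\begin{lemma}\label{lem:tripod}
A convex partition with $e$ interior edges has $e-r+1\ge r/2+1$ cells, and
it contains a tripod at every interior point. Conversely, suppose that
tripods are given at all but $j$ interior points, and that they consist of
$e'$ distinct segments, no two of which cross. Then a convex partition
with at most $e'+3j$ interior edges can be found in polynomial time.
\end{lemma}

\begin{proof}
An interior point lies in the convex hull of its neighbors. By
Carath\'eodory's theorem and general position, it is interior to a
triangle formed by three of them. This gives a tripod, and also
$e\ge3r/2$. The number of cells follows from Euler's formula.

For the converse, extend the given segments to a triangulation of $S$, and
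choose from it a tripod at each of the remaining $j$ points. Keep only the
tripods and the hull edges. Every interior point has a lexicographically
smaller neighbor, so the graph is connected. All angles of its bounded
faces are less than $180^\circ$, so it is a convex partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qptas}]
A \emph{patch} is a nonempty set $U$ of at most $b$ interior points with a
tripod at each, such that no two of the segments cross and the segments
with both ends in $U$ connect $U$. Its \emph{weight} is $3|U|$ minus the
number of distinct segments. There are $n^{O(b)}$ patches.

We represent each patch by a simple polygon with $O(b)$ vertices. Shorten
its segments slightly at all ends outside $U$. Choose a spanning tree of
$U$, and cut a short gap in every other segment with both ends in $U$.
These cuts are made so as to retain all crossing points of segments
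spanned by $S$. What remains is a plane tree, which we thicken slightly.
Two patches with disjoint polygons have disjoint sets $U$ and no crossing
segments. Conversely, if the thickening is small enough, two patches have
disjoint polygons whenever their sets $U$ are disjoint, none of their
segments cross, and none of their segments joins the two sets.

Consider an optimal partition, with $e^*$ interior edges, and choose in it
a tripod at each interior point. Apply the theorem of Lipton and Tarjan to
the graph that these tripods induce on the interior points. The remaining
components, with their tripods, are patches with disjoint polygons and no
common segments. Their total weight is at least $3(1-\eps)r-e^*$.

Every disjoint family has weight at most $3r$. Hence the algorithm
of~\cite{ahw} finds a disjoint family of weight $W\ge3r-e^*-6\eps r$,
within the stated time. By Lemma~\ref{lem:tripod}, it extends to a convex
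partition with at most $3r-W\le e^*+6\eps r$ interior edges. This
partition has at most
\[
  \fP(S)+6\eps r\le(1+12\eps)\fP(S)
\]
cells. Replacing $\eps$ by $\eps/12$ proves the theorem.
\end{proof}

\section{Concluding Remarks}

Finding a smallest convex mesh of a planar point set is NP-hard in general
position, whether Steiner points are forbidden, allowed as vertices of a
strictly convex mesh, or allowed without restriction. For convex
partitions our two bounds are close. The additive gap $n^{1-\eps}$ in
Theorem~\ref{thm:main} cannot be replaced by a constant fraction of $n$
unless all problems in NP can be solved in quasi-polynomial time. The
ratio $1+1/\log^Cn$ of Corollary~\ref{cor:eth} is attainable in
quasi-polynomial time but, assuming ETH, not in polynomial time.

We do not know whether $\fP$ has a polynomial-time approximation scheme,
or whether Theorem~\ref{thm:qptas} extends to the versions with Steiner
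points. We also do not know whether those two versions belong to NP.

\end{document}
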